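\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{{\mathbb R}}

\title[Remote projections onto asymmetric sets]{Convergence of remote projections \\ onto asymmetric convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remotest projections onto closed convex sets in a Hilbert space converge in norm if the sets are symmetric, and may diverge otherwise. We determine exactly how much asymmetry can be tolerated. Let $f(x)$ be the supremum of the distances from $x$ to the sets. Suppose that a shortened reflection of $x$ through some common point of the sets raises this value to at most $\omega(f(x))$. For nonincreasing weakness parameters $t_n$, remote projections converge in norm for all such families if and only if
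$$
\sum_{n=1}^\infty \frac{t_n}{n\,\bigl(1+\log (n\,\omega(1/n))\bigr)^2}=\infty .
$$
The known theorems on symmetric sets concern linear $\omega$. For $t_n\equiv1$ the borderline lies at $\omega(d)=d\exp\sqrt{\log(1/d)}$. The same criterion governs alternating projections onto two sets and gradient flows of convex functions. It thus marks the boundary between the convergence theorems of Bruck and Jones and the counterexamples of Baillon and Hundal. We also answer a question of Borodin and Kopeck\'a: the rate estimates of greedy approximation do not extend to symmetric convex sets. Instead, there is a uniform bound on the quadratic variation of the projections.
\end{abstract}

\maketitle

\section*{Introduction}

We work in a real Hilbert space $H$ with scalar product $\langle\,\cdot\,,\cdot\,\rangle$ and norm $|\,\cdot\,|$. The closed ball with center $a$ and radius $r$ is $B(a,r)$.

Consider closed convex sets $C_\alpha\subset H$, $\alpha\in\Omega$, whose intersection $C$ is nonempty, and write $P_\alpha$ for the nearest point mapping onto $C_\alpha$. The convex function
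\begin{equation}\label{f}
f(x)=\sup_{\alpha\in\Omega}\dist(x,C_\alpha)
\end{equation}
vanishes exactly on $C$. Given {\em weakness parameters} $t_n\in[0,1]$, we call $\{x_n\}$ a sequence of {\em remote projections} if
\begin{equation}\label{rem}
x_{n+1}=P_{\alpha(n)}x_n,\qquad \dist(x_n,C_{\alpha(n)})\ge t_nf(x_n),\qquad n=0,1,2,\dots
\end{equation}
For $t_n\equiv 1$ the projections are {\em remotest}, and then they converge weakly~\cite{Bre}. Alternating projections onto two sets are a special case. For hyperplanes through the origin, (\ref{rem}) is the Weak Greedy Algorithm~\cite[Ch.\,2]{T}. For half-spaces it is the greedy algorithm with nonnegative coefficients.

Whether the convergence is in norm has long been known to depend on symmetry. The gradient flow of an even convex function with a minimum converges in norm by a theorem of Bruck~\cite{Bru}; see also~\cite{O}. So do cyclic projections onto symmetric convex sets~\cite{BBR} and, by a theorem of Jones~\cite{J}, the Pure Greedy Algorithm. Without symmetry all three statements fail. The counterexamples are due to Baillon~\cite{Ba}, to Hundal~\cite{H} (see also \cite{MR}, \cite{K}, \cite{BT}), and to Borodin~\cite{B}, respectively.

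Borodin and Kopeck\'a~\cite{BK} studied which properties of the parameters and of the sets make (\ref{rem}) converge. They call a family {\em uniformly quasi-symmetric} with respect to $a\in C$ if for each $r>0$ there is $\theta\in(0,1]$ such that $a-\theta(x-a)\in C_\alpha$ whenever $x\in C_\alpha\cap B(a,r)$. They proved that remote projections converge in norm for all such families precisely when Temlyakov's condition~\cite{T02}
\begin{equation}\tag{T}\label{T}
\liminf_{m\to\infty}\frac{s_m}{t_m}\sum_{k=1}^m s_k=0\quad\mbox{for all nonnegative }\{s_k\}\in\ell_2
\end{equation}
holds. For nonincreasing parameters, (\ref{T}) amounts to $\sum t_n/n=\infty$~\cite{LT}. A closed form in the general case was found recently by Novikov~\cite{N}. On the side of the parameters the picture for such families is therefore complete. On the side of the sets there is a sufficient condition, and there are examples showing that it cannot simply be omitted. Here we find the exact condition.

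By a {\em modulus} we mean a continuous concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(d)\ge d$. It is an increasing bijection, and $\omega(d)/d$ is nonincreasing. Consequently
$$
L(u)=1+\log\bigl(u\,\omega(1/u)\bigr),\qquad u\ge1,
$$
is nondecreasing and at least $1$. We consider families for which a shortened reflection of $x$ through a point of $C$ has $f$-value at most $\omega(f(x))$. The point may depend on $x$. Uniformly quasi-symmetric families have this property with $\omega(d)=d$. The decisive condition turns out to be
\begin{equation}\tag{A}\label{A}
\sum_{n=1}^\infty\frac{t_n}{n\,L(n)^2}=\infty .
\end{equation}
For instance, let $t_n\equiv1$ and $\omega(d)=d\exp(\log^\gamma(1/d))$ near zero, where $0<\gamma<1$. Then (\ref{A}) holds if and only if $\gamma\le1/2$. So a reflection may increase the distance by a factor much larger than any power of $\log(1/d)$, but no modulus $d^{1-\varepsilon}$ is admissible.

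In Section~\ref{norm} we state Theorem~\ref{theorem1}: for nonincreasing $t_n$, condition (\ref{A}) is necessary and sufficient for norm convergence. Theorem~\ref{theorem2} gives the same criterion for quasi-periodic projections, for two sets, and for gradient flows. We prove sufficiency there. As in \cite{Bru}, \cite{J} and \cite{BK}, we test the past steps against a reflected iterate. The new point is to do this only for the distant past. The recent past is controlled without any symmetry, at a cost logarithmic in $\omega(d)/d$.

Section~\ref{div} proves necessity by one construction, which also gives short proofs of the theorems of Hundal and Baillon. Section~\ref{sym} contains two natural situations covered by our results but not by~\cite{BK}.

In~\cite[Section~2]{BK} it is asked whether the rate estimates for the greedy algorithm have an analogue for uniformly quasi-symmetric families. Section~\ref{rate} gives a negative answer, and an estimate of another kind which holds for all starting elements.

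\section{Norm convergence}\label{norm}

We formulate the symmetry assumption for functions, so that it applies to gradient flows as well.

\begin{definition}\label{def}
Let $\omega$ be a modulus, and let $f:H\to[0,\infty]$ be convex and lower semicontinuous with $C=\{f=0\}\ne\emptyset$. We call $f$ {\em $\omega$-symmetric} if for each $r>0$ there are $\theta\in(0,1]$ and $R>0$ with the following property. For every $x\in B(0,r)$ with $f(x)<\infty$ there is a {\em center} $c\in C\cap B(0,R)$ such that
\begin{equation}\label{omega}
f\bigl(c-\theta(x-c)\bigr)\le\omega(f(x)).
\end{equation}
A family $\{C_\alpha\}$ is {\em $\omega$-symmetric} if the function (\ref{f}) is.
\end{definition}

By convexity, a constant factor on the right of (\ref{omega}) can be removed by decreasing $\theta$. For a family it suffices to verify (\ref{omega}) when $f(x)$ is small, because the left side is at most $\theta|x-c|$. If a family is uniformly quasi-symmetric with respect to $a$, then reflecting the points $P_\alpha x$ gives
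\begin{equation}\label{quasi}
f\bigl(a-\theta(x-a)\bigr)\le\theta f(x),\qquad x\in B(a,r).
\end{equation}

\begin{theorem}\label{theorem1}
Let $\omega$ be a modulus and let $\{t_n\}\subset[0,1]$ be nonincreasing. The following are equivalent:
\begin{enumerate}
\item[(i)] condition {\rm(\ref{A})} holds;
\item[(ii)] for every $\omega$-symmetric family of closed convex sets in a Hilbert space, every sequence {\rm(\ref{rem})} of remote projections converges in norm to a point of the intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) follows from Examples~\ref{ex1} and~\ref{ex2} in Section~\ref{div}. Assume (i).

1. Put $s_n=|x_n-x_{n+1}|$. The vector $x_n-x_{n+1}$ is an outer normal to $C_{\alpha(n)}$ at $x_{n+1}$, so
$\langle x_n-x_{n+1},z-x_{n+1}\rangle\le s_n\dist(z,C_{\alpha(n)})$ for all $z\in H$. Hence
\begin{equation}\label{step}
|x_{n+1}-z|^2\le|x_n-z|^2-s_n^2+2s_nf(z).
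\end{equation}
Taking $z\in C$ and using $s_n\ge t_nf(x_n)$, we get
\begin{equation}\label{l2}
\sum_n\bigl(s_n^2+t_n^2f(x_n)^2\bigr)<\infty .
\end{equation}
With $S_n=s_1+\dots+s_{n-1}$, summation of (\ref{step}) gives
\begin{equation}\label{F}
|x_m-z|^2\le|x_n-z|^2+2(S_m-S_n)f(z),\qquad 1\le n\le m,\quad f(z)<\infty .
\end{equation}
The rest of the proof uses only that $f$ is $\omega$-symmetric, that $f(x_n)<\infty$, and that (\ref{l2}) and (\ref{F}) hold with some numbers $s_n\ge0$.

2. We draw two conclusions from (\ref{F}). The choice $z=x_n$ yields
\begin{equation}\label{forward}
|x_m-x_n|^2\le2(S_m-S_n)f(x_n),\qquad n\le m.
\end{equation}
Next, for $n\le p\le m$, $c\in C$ and $\theta>0$,
\begin{equation}\label{backward}
\begin{split}
|x_n-x_m|^2\le{}&\Bigl(1+\frac1\theta\Bigr)\bigl(|x_n-c|^2-|x_p-c|^2\bigr)\\
&+\frac2\theta(S_p-S_n)f\bigl(c-\theta(x_m-c)\bigr)+|x_p-x_m|^2,
\end{split}
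\end{equation}
provided the value of $f$ is finite. To see this, move the origin to $c$. Then
$$
|x_n-x_m|^2-|x_p-x_m|^2=|x_n|^2-|x_p|^2-2\langle x_n-x_p,x_m\rangle ,
$$
while (\ref{F}) for the indices $n,p$ and the point $z=-\theta x_m$ reads
$$
-2\theta\langle x_n-x_p,x_m\rangle\le|x_n|^2-|x_p|^2+2(S_p-S_n)f(-\theta x_m).
$$

3. By (\ref{F}), the distances from $x_n$ to any point of $C$ do not increase. So $\{x_n\}$ lies in a ball $B(0,r)$. Take the corresponding $\theta$ and $R$ from Definition~\ref{def}.

The functions $q_n(c)=|x_n|^2-2\langle x_n,c\rangle$ are weakly continuous and nonincreasing in $n$ on the weakly compact set $C\cap B(0,R)$. Passing to a subsequence along which $x_n$ converges weakly and $|x_n|$ converges, we see that their limit is weakly continuous too. By Dini's theorem the convergence is uniform. Thus there are $\varepsilon_n\searrow0$ with $|x_n-c|^2-|x_p-c|^2\le\varepsilon_n$ for all $p\ge n$ and all $c\in C\cap B(0,R)$. Applying (\ref{backward}) with the center belonging to $x_m$, we obtain
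\begin{equation}\label{core}
|x_n-x_m|^2\le\frac{2\varepsilon_n}\theta+\frac2\theta S_p\,\omega(f(x_m))+|x_p-x_m|^2,\qquad n\le p\le m.
\end{equation}
We will find arbitrarily large $p\le m$ for which the last two terms are both small.

4. For $j\ge0$ let $I_j=\{n:2^j\le n<2^{j+1}\}$, $\gamma_j=t_{2^{j+1}}$ and $l_j=L(2^j)$. The terms of (\ref{A}) with $n\in I_{j+1}$ add up to at most $\gamma_j/l_j^2$. Hence
\begin{equation}\label{dyadic}
\sum_j\gamma_j/l_j^2=\infty ,
\end{equation}
and in particular all $\gamma_j$ are positive. Define
$$
\sigma_j=\Bigl(\sum_{n\in I_j}\bigl(s_n^2+t_n^2f(x_n)^2\bigr)\Bigr)^{1/2},\qquad b_j=\sum_{i=0}^j2^{(i-j)/2}\sigma_i .
$$
Then $\sum b_j^2<\infty$ by (\ref{l2}) and Young's inequality, and $\sigma_j\le b_j\le\sqrt2\,b_{j+1}$. Let $n_j\in I_j$ be an index at which $f(x_n)$ is least on $I_j$. We have
\begin{equation}\label{nj}
S_{n_j}\le\sum_{i=0}^j2^{i/2}\sigma_i=2^{j/2}b_j,\qquad f(x_{n_j})\le2^{-j/2}b_j/\gamma_j .
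\end{equation}
Together with (\ref{forward}) this gives
\begin{equation}\label{link}
|x_{n_{j+1}}-x_{n_j}|^2\le2S_{n_{j+1}}f(x_{n_j})\le4b_{j+1}^2/\gamma_j .
\end{equation}

5. Let $k_J=\lceil3l_J\rceil\le4l_J$. For $J\ge k_J$ put
$$
W_J=\{J-k_J,\dots,J\},\qquad\beta_J=\frac{l_J}{\gamma_J}\sum_{j\in W_J}b_j^2 .
$$
We claim that $\beta_J\to0$ and $J-k_J\to\infty$ along a subsequence.

The sets $Q_i=\{J:2^i\le l_J<2^{i+1}\}$, $i\ge0$, are consecutive intervals of integers. Delete the first $2^{i+3}$ elements of each $Q_i$, and let $Q$ be the set of all remaining indices. The deleted indices contribute at most $\sum_i2^{i+3}4^{-i}<\infty$ to (\ref{dyadic}), so $\sum_{J\in Q}\gamma_J/l_J^2=\infty$. If $J\in Q\cap Q_i$, then $k_J<2^{i+3}$ and $W_J\subset Q_i$. Each $j\in Q_i$ belongs to at most $2^{i+3}$ of these sets $W_J$. Therefore
$$
\sum_{J\in Q}\beta_J\frac{\gamma_J}{l_J^2}=\sum_{J\in Q}\frac1{l_J}\sum_{j\in W_J}b_j^2\le8\sum_jb_j^2<\infty ,
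$$
and $\beta_J\to0$ along a subsequence of $Q$. Moreover, $J-k_J\to\infty$ along $Q$. This is clear if $\{l_J\}$ is bounded. Otherwise all $Q_i$ are finite, and it follows from $W_J\subset Q_i$.

6. Take $J$ from this subsequence with $\beta=\beta_J\le1$, and write $k=k_J$, $p=n_{J-k}$, $m=n_J$. By (\ref{link}) and the Cauchy--Schwarz inequality,
$$
|x_p-x_m|^2\le\frac{4k}{\gamma_J}\sum_{j\in W_J}b_j^2\le16\beta .
$$
Since $b_j^2\le\beta\gamma_J$ for $j\in W_J$, the estimates (\ref{nj}) give
$$
S_p\le2^{(J-k)/2}\sqrt{\beta\gamma_J},\qquad f(x_m)\le d:=2^{-J/2}\gamma_J^{-1/2}.
$$
As $d\ge2^{-J}$, we have $\omega(d)\le d\,2^J\omega(2^{-J})\le d\,e^{l_J}$. Since $2^{3/2}>e$,
$$
S_p\,\omega(f(x_m))\le2^{-k/2}e^{l_J}\sqrt\beta\le\sqrt\beta .
$$
Apply (\ref{core}) to two indices $n\le n'$ and let $J\to\infty$ along the subsequence. We get $|x_n-x_{n'}|\le2\sqrt{2\varepsilon_n/\theta}$, so $\{x_n\}$ converges in norm.

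Finally, (\ref{A}) implies $\sum t_n^2=\infty$. Hence $\liminf f(x_n)=0$ by (\ref{l2}), and the limit lies in $C$.
\end{proof}

\begin{remark}\label{remT}
If $\omega(d)=d$, then statement {\rm(ii)} of Theorem~\ref{theorem1} holds for every sequence $\{t_n\}$ satisfying {\rm(\ref{T})}, monotone or not.
\end{remark}

\begin{proof}
Take $p=m$ in (\ref{core}), and note that $S_mf(x_m)\le S_ms_m/t_m$ has lower limit zero. The limit point lies in $C$ because (\ref{T}) implies $\sum t_n^2=\infty$.
\end{proof}

In view of (\ref{quasi}), this contains the convergence theorem of~\cite{BK} and extends it to centers depending on $x$.

For a finite family, the order $\{\alpha(n)\}$ is {\em quasi-periodic} if there is $M$ such that every index occurs among any $M$ consecutive terms.

We also recall some facts from~\cite[Ch.\,III]{Brz}. Let $f:H\to[0,\infty]$ be proper, convex and lower semicontinuous. Then the {\em gradient flow} $x'(t)\in-\partial f(x(t))$ has a unique solution for each $x(0)$ in the closure of $\{f<\infty\}$. For $t>0$ this solution is locally Lipschitz, the function $f(x(t))$ is finite and nonincreasing, and
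\begin{equation}\label{evi}
|x(t')-z|^2+2\int_t^{t'}f(x(u))\,du\le|x(t)-z|^2+2(t'-t)f(z),\qquad t<t',\ z\in H.
\end{equation}

\begin{theorem}\label{theorem2}
For a modulus $\omega$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_{n\ge1} 1/(nL(n)^2)=\infty$;
\item[(ii)] projections in a quasi-periodic order onto any finite $\omega$-symmetric family converge in norm for every starting element;
\item[(iii)] alternating projections onto any $\omega$-symmetric pair formed by a hyperplane and a closed convex cone converge in norm for every starting element;
\item[(iv)] every trajectory of the gradient flow of any $\omega$-symmetric function converges in norm.
\end{enumerate}
The limits in {\rm(ii)--(iv)} then belong to $C$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The inequalities (\ref{step}) and (\ref{F}) hold for any order of projections. Every set contains one of the points $x_{n+1},\dots,x_{n+M}$, so $f(x_n)\le s_n+\dots+s_{n+M-1}$. Hence (\ref{l2}) holds with $t_n\equiv1$, and steps 2--6 above apply.

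(i) $\Rightarrow$ (iv). Put $T_1=1$ and define inductively
$$
x_n=x(T_n),\qquad s_n=f(x_n),\qquad T_{n+1}=T_n+s_n .
$$
Then (\ref{evi}) gives (\ref{F}). With $z\in C$ it also gives
$$
\sum_n s_{n+1}^2\le\sum_n s_nf(x_{n+1})\le\int_1^\infty f(x(t))\,dt<\infty .
$$
So (\ref{l2}) holds with $t_n\equiv1$, and $x_n\to w\in C$ by steps 2--6. Since $|x(t)-w|$ is nonincreasing, $x(t)\to w$.

Clearly (ii) implies (iii). If (i) fails, then (iii) and (iv) fail by Examples~\ref{ex2} and~\ref{ex3} below.
\end{proof}

\section{Divergence}\label{div}

As in \cite{H}, \cite{K} and \cite{B}, we drive the iterates along a weakly null curve by means of constraints that get weaker and weaker. Here the constraints must weaken at the slowest possible pace, and each is paired with a still weaker constraint of the opposite sign. For two sets and for flows we do not compute the trajectory. We only follow its scalar product with a moving test vector.

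\begin{lemma}\label{lemma}
Let $\{t_n\}\subset[0,1]$ be nonincreasing and suppose {\rm(\ref{A})} fails. For every sufficiently large $N$ there are positive numbers $h_n$, $\tau_n$, $\mu_n$ and vectors $\zeta_n,v_n\in L_2(\R)$, $n\ge N$, such that, with
$$
\varphi(x)=\sup_{k\ge N}\max\{\langle x,v_k\rangle,\,-\mu_k\langle x,v_k\rangle\},\qquad x\in L_2(\R),
$$
the following hold:
\begin{enumerate}
\item[(a)] $\{h_n\}$ is nonincreasing, $\sum h_n^2\le10^{-3}$, $\sum h_n=\infty$, $\mu_n\le1$, and $\min\{1,3t_n\}\le\tau_n\le1$;
\item[(b)] $\zeta_n\to0$ weakly, $|\zeta_N|=1$, and $1/2\le|\zeta_n|\le1$;
\item[(c)] $\zeta_n-\zeta_{n+1}=h_nv_n$, $|v_n|\le1$, and $\langle v_n,\zeta_{n+1}\rangle=0$;
\item[(d)] $\varphi(\zeta_n)\le2h_n/\tau_n$;
\item[(e)] $\varphi(-x)\le4\omega(\varphi(x))$ for $|x|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We first regularize the parameters. Let $t'_1=1$, let $t_n'=\min\{1,3t_n\}$ for $n\ge2$, and set
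$$
\tau_n=\max_{1\le k\le n}\sqrt{k/n}\;t'_k,\qquad\eta_n=\frac4{L(n^{1/4})} .
$$
Both sequences are nonincreasing, $\tau_1=1$, $\tau_n\ge t_n'$, and $\sqrt n\,\tau_n$ is nondecreasing. Define
$$
r_n=\frac1{\sqrt{n\tau_n}},\qquad\Delta_n=\frac{\eta_n}n,\qquad h_n=\frac{\Delta_n}{r_n}=\eta_n\sqrt{\frac{\tau_n}n},\qquad D_n=\eta_nr_n=\frac{h_n}{\tau_n}.
$$
The monotonicity properties of $\tau_n$ imply
\begin{equation}\label{r}
(k/m)^{1/2}\le r_m/r_k\le(k/m)^{1/4},\qquad k\le m .
\end{equation}
In particular $r_n\le n^{-1/4}\le1$ and $\Delta_n\le h_n$. Since $L(u)\le1+\log(u\,\omega(1))$, we have $\sum\Delta_n=\infty$, and hence $\sum h_n=\infty$.

As $\{t_k'\}$ is nonincreasing, $\sqrt n\,\tau_n\le\sum_{k\le n}t_k'/\sqrt k$. Consequently
$$
\sum_nh_n^2\le\sum_k\frac{t_k'\eta_k^2}{\sqrt k}\sum_{n\ge k}n^{-3/2}\le3\sum_k\frac{t_k'\eta_k^2}k .
$$
The last series converges because (\ref{A}) fails and
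$$
\sum_{i^4\le k<(i+1)^4}\frac{t_k}{kL(k^{1/4})^2}\le\frac{15\,t_i}{iL(i)^2}.
$$
Take any $N$ with $\sum_{n\ge N}h_n^2\le10^{-3}$, and put $\mu_n=\omega^{-1}(r_n/4)/r_n\in(0,1/4]$. Now (a) holds.

2. Let $\psi(\xi)=\sqrt{2/\pi}\cos\xi$ for $|\xi|\le\pi/2$, and $\psi(\xi)=0$ elsewhere. The translates $z(u)=\psi(\,\cdot\,-u)$ are unit vectors of $L_2(\R)$, and $\langle z(u),z(u')\rangle=G(|u-u'|)$, where
$$
G(w)=\frac{(\pi-w)\cos w+\sin w}\pi\quad(0\le w\le\pi),\qquad G(w)=0\quad(w\ge\pi).
$$
On $[0,\pi]$ we have $G'(w)=-(1-w/\pi)\sin w$. The function $G$ is log-concave, being the convolution of two log-concave functions, and $G(0)=1$. Thus for $w,\Delta\ge0$
\begin{equation}\label{G}
0\le-G'(w)\le w,\qquad G(w+\Delta)\le G(w)G(\Delta).
\end{equation}

Put $u_n=\sum_{k<n}\Delta_k$ and $z_n=z(u_n)$. Define
$$
\rho_N=1,\qquad\rho_{n+1}=\rho_nG(\Delta_n),\qquad\zeta_n=\rho_nz_n,\qquad v_n=(\zeta_n-\zeta_{n+1})/h_n .
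$$
Since $G(\Delta)\ge1-\Delta^2/2$, we have $1\ge\rho_n\ge1-\frac12\sum_{k\ge N} h_k^2\ge1/2$. Also $u_n\to\infty$, so (b) holds. The vector $\zeta_{n+1}$ is the orthogonal projection of $\zeta_n$ onto the line through $z_{n+1}$. Hence $\langle v_n,\zeta_{n+1}\rangle=0$ and
$$
|v_n|=\rho_n\sqrt{1-G(\Delta_n)^2}\,/h_n\le\Delta_n/h_n=r_n .
$$
This proves (c).

3. For (d) it is enough to show that $\varphi(z_m)\le2D_m$ for $m\ge N$.

Let $k\ge m$ and $w=u_k-u_m$. Then
$$
\langle z_m,v_k\rangle=\frac{\rho_k}{h_k}\bigl(G(w)-G(\Delta_k)G(w+\Delta_k)\bigr).
$$
By (\ref{G}), the expression in parentheses is nonnegative and at most
$$
\bigl(G(w)-G(w+\Delta_k)\bigr)+\bigl(1-G(\Delta_k)\bigr)\le\Delta_k(w+\Delta_k).
$$
Using (\ref{r}), we obtain
$$
0\le\langle z_m,v_k\rangle\le r_k(u_{k+1}-u_m)\le r_m\Bigl(\frac mk\Bigr)^{1/4}\eta_m\Bigl(1+\log\frac km\Bigr)\le2D_m .
$$

Now let $N\le k<m$ and $w=u_m-u_{k+1}$. By (\ref{G}),
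$$
\langle z_m,v_k\rangle=\frac{\rho_k}{h_k}\bigl(G(w+\Delta_k)-G(\Delta_k)G(w)\bigr)\le0,
$$
with equality if $w\ge\pi$. Suppose $w<\pi$, and write $y=1/\eta_m\ge1/4$. Since $w\ge\eta_m\log(m/(k+1))$, we have $m/k\le2e^{\pi y}$. So by (\ref{r}),
$$
r_k\le\sqrt2\,e^{\pi y/2}\,r_m=\sqrt2\,y\,e^{\pi y/2}D_m\le e^{4y-1}D_m=m^{1/4}\omega(m^{-1/4})\,D_m .
$$
Here we used $y\le e^{y-1}$ and $\sqrt2\le e^{(3-\pi/2)/4}$. As $D_m\le4m^{-1/4}$, we also have $\omega(D_m)/D_m\ge m^{1/4}\omega(m^{-1/4})/4$. Therefore $r_k\le4\omega(D_m)$, and
$$
-\mu_k\langle z_m,v_k\rangle\le\mu_kr_k=\omega^{-1}(r_k/4)\le D_m .
$$
This proves (d).

4. Let $|x|\le1$ and $d=\varphi(x)$. Clearly $\mu_k\langle x,v_k\rangle\le d\le\omega(d)$, and
$$
-\langle x,v_k\rangle\le\min\{r_k,\,d/\mu_k\}.
$$
If $r_k>4\omega(d)$, then $\delta=\omega^{-1}(r_k/4)>d$, and so $d/\mu_k=4d\,\omega(\delta)/\delta\le4\omega(d)$. In either case the minimum is at most $4\omega(d)$, which gives (e).
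\end{proof}

The function $\varphi$ is nonnegative, sublinear and $1$-Lipschitz. We shall use it in spaces $H=L_2(\R)\oplus Y$, whose elements we write as $y=x+\xi$. Suppose that for a family of closed convex cones in $H$ and for some norm $\|\cdot\|$ on $Y$ we have
\begin{equation}\label{compare}
f(y)\le\varphi(x)+\|\xi\|\le4f(y),\qquad y\in H.
\end{equation}
Then (e) gives $f(-y)\le5\omega(4f(y))\le20\,\omega(f(y))$ for $|y|\le1$. By homogeneity the family is $\omega$-symmetric, with the fixed center $0$ and with $\theta=1/(20r)$ for $r\ge1$.

\begin{example}\label{ex1}
Let $\{t_n\}$ be nonincreasing with $t_n\le1/3$ for large $n$, and suppose {\rm(\ref{A})} fails. Then there are an $\omega$-symmetric family of hyperplanes and half-spaces, and a sequence of remote projections onto it with parameters $t_n$, which does not converge in norm.
\end{example}

\begin{proof}
Apply Lemma~\ref{lemma} with $N$ so large that $t_N\le1/3$. Let $Y=\ell_2$ with orthonormal basis $e_0,e_1,\dots$, and let $\|\xi\|=\sup_k|\langle\xi,e_k\rangle|$. The family consists of the hyperplanes $e_k^\perp$, $k\ge0$, and the half-spaces
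$$
U_k=\{y:\langle y,e_k+v_k\rangle\le0\},\qquad U_k'=\{y:\langle y,e_k-\mu_kv_k\rangle\le0\},\qquad k\ge N .
$$
The normals have lengths between $1$ and $\sqrt2$. So $f(y)\le\varphi(x)+\|\xi\|$, $\|\xi\|\le f(y)$, and $\varphi(x)\le\sqrt2f(y)+\|\xi\|$. Thus (\ref{compare}) holds. Put
$$
y_n=\zeta_n+\sum_{k\ge n}h_ke_k\quad(n\ge N),\qquad y_n=y_N+2\sum_{k=n}^{N-1}e_k\quad(0\le n<N).
$$
For $n<N$, the point $y_{n+1}$ is the projection of $y_n$ onto $e_n^\perp$. This projection is remotest because $f(y_N)\le|y_N|<2$.

For $n\ge N$, the vector $y_n-y_{n+1}=h_n(e_n+v_n)$ is orthogonal to $y_{n+1}$ by (c). Hence $y_{n+1}$ is the projection of $y_n$ onto $U_n$. By (a) and (d),
$$
t_nf(y_n)\le t_n\Bigl(\frac{2h_n}{\tau_n}+h_n\Bigr)\le\frac{3t_n}{\tau_n}h_n\le h_n\le|y_n-y_{n+1}|,
$$
so this projection is remote. By (b), the sequence $\{y_n\}$ tends to zero weakly but not in norm.
\end{proof}

If instead $t_n>1/3$ for all $n$ and (\ref{A}) fails, then $\sum1/(nL(n)^2)<\infty$. Remotest projections are remote for any parameters, so the next example completes the proof of Theorem~\ref{theorem1}.

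\begin{example}\label{ex2}
Suppose $\sum1/(nL(n)^2)<\infty$. Then there are a hyperplane and a closed convex cone forming an $\omega$-symmetric pair, and a starting element for which the alternating projections are remotest and do not converge in norm.
\end{example}

\begin{proof}
Apply Lemma~\ref{lemma} with $t_n\equiv1$, so that $\tau_n\equiv1$. Let $Y=\R$, and take the hyperplane $E=\{\xi=0\}$ and the cone $V=\{\xi\ge\varphi(x)\}$. Clearly $f(y)\le\varphi(x)+|\xi|$. The cone $V$ lies in the half-space $\{\langle x,v\rangle\le\xi\}$ for each $v=v_k$ and each $v=-\mu_kv_k$. So $\varphi(x)\le\sqrt2f(y)+|\xi|$, and (\ref{compare}) holds.

Let $y_N=\zeta_N\in E$, and let $y_{N+1},y_{N+2},\dots$ be the alternating projections onto $V$ and $E$. Each $y_n$ lies in one of the two sets. Hence $s_n=|y_n-y_{n+1}|$ equals $f(y_n)$, and $\sum s_n^2\le1$ by (\ref{step}). As the sets are cones, $\langle y_n-y_{n+1},z\rangle\le s_nf(z)$ for all $z$. Using (c), (d) and (\ref{compare}), we get
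\begin{equation*}
\begin{split}
\langle y_n,\zeta_n\rangle-\langle y_{n+1},\zeta_{n+1}\rangle&=h_n\langle y_n,v_n\rangle+\langle y_n-y_{n+1},\zeta_{n+1}\rangle\\
&\le4h_ns_n+2h_{n+1}s_n\le6h_ns_n .
\end{split}
\end{equation*}
Summation yields $\langle y_n,\zeta_n\rangle\ge1-6\sqrt{10^{-3}}>1/2$ for all $n\ge N$. Since $\zeta_n\to0$ weakly, $\{y_n\}$ has no norm limit.
\end{proof}

\begin{example}\label{ex3}
Suppose $\sum1/(nL(n)^2)<\infty$. Then there is a Lipschitz $\omega$-symmetric function whose gradient flow has a trajectory that does not converge in norm.
\end{example}

\begin{proof}
The function $\varphi$ from Lemma~\ref{lemma} with $t_n\equiv1$ is $\omega$-symmetric by (e) and homogeneity. Let $x(t)$ be its trajectory with $x(0)=\zeta_N$. By sublinearity, $\langle x'(t),z\rangle\ge-\varphi(z)$ for all $z$. By (\ref{evi}), $\int_0^\infty\varphi(x(t))\,dt\le1/2$.

Let $\zeta(t)$ be the polygonal path that starts at $\zeta_N$ and passes from $\zeta_n$ to $\zeta_{n+1}$ in time $2h_n$, that is, with velocity $-v_n/2$. It is defined for all $t\ge0$ and tends weakly to zero. On the segment from $\zeta_n$ to $\zeta_{n+1}$ we have $\varphi(\zeta(t))\le2h_n$, so almost everywhere on it
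$$
\frac d{dt}\langle x(t),\zeta(t)\rangle\ge-2h_n-\frac12\varphi(x(t)).
$$
Consequently $\langle x(t),\zeta(t)\rangle\ge1-4\sum h_n^2-1/4>1/2$ for all $t$, and $x(t)$ has no norm limit.
\end{proof}

\section{Symmetry conditions}\label{sym}

Definition~\ref{def} relaxes uniform quasi-symmetry in two ways: the modulus need not be linear, and the center may move. We illustrate each.

Let $H$ be the space of real square integrable functions of mean zero on the circle. For a unit vector $g\in H$, denote its shifts by $g_\sigma$. Remote projections onto the half-spaces $C_\sigma=\{x:\langle x,g_\sigma\rangle\le0\}$ with a constant parameter $t\in(0,1]$ form the greedy algorithm
\begin{equation}\label{greedy}
x_{n+1}=x_n-\langle x_n,g_{\sigma(n)}\rangle g_{\sigma(n)},\qquad\langle x_n,g_{\sigma(n)}\rangle\ge t\max_\sigma\langle x_n,g_\sigma\rangle .
\end{equation}
Its coefficients are nonnegative, since the function $F(\sigma)=\langle x,g_\sigma\rangle$ has mean zero.

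Assume $\hat g(k)\ne0$ for all $k\ne0$. Then $C=\{0\}$. We can choose $x$ so that $1-F$ is a Fej\'er kernel of any order, so the ratio $f(-x)/f(x)$ is unbounded. Hence this family is never uniformly quasi-symmetric.

\begin{corollary}\label{shifts}
Suppose that $0<|\hat g(k)|\le M\exp(-b\log^2|k|)$ for some $M,b>0$ and all $k\ne0$. Then the algorithm {\rm(\ref{greedy})} converges to zero in norm for every $x_0\in H$. Thus it expands $x_0$ into a series of shifts of $g$ with nonnegative coefficients.
\end{corollary}

\begin{proof}
Let $|x|\le r$ and $d=f(x)=\max F$. Below, $M_1$ and $M_2$ depend only on $g$ and $r$. By the Cauchy--Schwarz inequality, the Fourier sum $F_N$ of order $N$ differs from $F$ uniformly by at most $\delta_N=M_1\exp(-\frac b2\log^2N)$. The trigonometric polynomial $d+\delta_N-F_N$ is nonnegative and has mean $d+\delta_N$. So it does not exceed $(2N+1)(d+\delta_N)$, and
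$$
f(-x)=\max(-F)\le(2N+2)(d+\delta_N).
$$
For small $d>0$, take $N=\bigl\lceil\exp\sqrt{(2/b)\log(1/d)}\,\bigr\rceil$. Then $\delta_N\le M_1d$, and
$$
f(-x)\le M_2\,d\exp\sqrt{(2/b)\log(1/d)} .
$$
The family is therefore $\omega$-symmetric for a modulus with $L(n)^2=O(\log n)$, and Theorem~\ref{theorem1} applies.
\end{proof}

The decay assumption holds for all analytic functions and for all functions of Gevrey classes. We do not know whether it can be weakened.

Moving centers cover the boundedly linearly regular families of~\cite{BB}, that is, those with $\dist(x,C)\le Mf(x)$ on each bounded set. There one takes for $c$ the point of $C$ nearest to $x$. They also cover the following pair of constraints, which is standard in signal restoration~\cite{YW}. The pair is not quasi-symmetric with respect to any point, because the positive cone of $L_2(\R)$ is not.

\begin{example}\label{band}
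Let $C_1\subset L_2(\R)$ be the subspace of real functions with spectrum in $[-1,1]$, and let $C_2$ be the cone of nonnegative functions. This pair is $\omega$-symmetric with $\omega(d)=d$. Hence the alternating projections converge in norm.
\end{example}

\begin{proof}
Given $x\in L_2(\R)$, let $y=P_1x$, and let $m_j$ be the maximum of the absolute value of $y$ on $[j,j+1]$. Then $m_j^2\le2\int_j^{j+1}(y^2+y'^2)$, so $\sum m_j^2\le4|x|^2$ by Bernstein's inequality.

The function $\kappa(\xi)=8\xi^{-2}\sin^2(\xi/2)$ belongs to $C$, decays quadratically, and is at least $1$ on $[0,1]$. Hence $c=\frac12\sum_jm_j\kappa(\,\cdot\,-j)$ belongs to $C$, its norm is at most a constant times $|x|$, and $2c-y\in C$. Therefore $f(2c-x)\le|x-y|\le f(x)$.
\end{proof}

\section{Rate of convergence}\label{rate}

For hyperplanes through the origin, remotest projections converge at a polynomial rate if the starting element lies in a multiple of the closed convex hull of the unit normals~\cite[Ch.\,2]{T}. Nothing of this kind is true for symmetric convex sets.

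\begin{example}\label{slow}
Let $\lambda_n>0$ and $\lambda_n\to0$.
\begin{enumerate}
\item[(a)] There are two closed convex symmetric sets with intersection $\{0\}$ such that, for every starting element, the remotest projections satisfy either $x_2=0$, or $|x_n|\ge\lambda_n$ for all large $n$.
\item[(b)] There are five closed convex symmetric sets with intersection $\{0\}$, two of them hyperplanes with unit normals $p_1$ and $p_2$, such that the remotest projections starting at $p_1+p_2$ satisfy $|x_n|\ge\lambda_n$ for all large $n$.
\end{enumerate}
\end{example}

\begin{proof}
(a) Choose positive integers $N_1<N_2<\dots$ so that $\lambda_n\le2^{-k-2}$ for $n\ge N_k$, and put $q_k=1/(2N_k)$. In a space $H$ with orthonormal basis $e,e_1,e_2,\dots$ take the line $C_1=\R e$ and the compact set
$$
C_2=\Bigl\{\sum_ka_k2^{-k}(e+q_ke_k):\ \sum_k|a_k|\le1\Bigr\}.
$$
They meet only at zero. Write $P_1P_2(ue)=T(u)e$. The function $T$ is odd, and it is nondecreasing because $P_2$ is a monotone operator.

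If $0\le u\le2^{-k}$, then $u(e+q_ke_k)\in C_2$, so $(1-q_k)u\le T(u)\le u$. Hence $|T^n(u)|\ge2^{-k-1}$ whenever $|u|\ge2^{-k}$ and $n\le N_k$.

If $x_2\ne0$, then $x_i=ue$ with $u\ne0$ for some $i\le2$. For large $k$ and $N_{k-1}\le n\le N_k$ we get
$$
|x_n|\ge|x_{i+2n}|=|T^n(u)|\ge2^{-k-1}\ge\lambda_n .
$$

(b) Let $p_1,p_2$ be an orthonormal basis of $\R^2$. In $H\oplus\R^2$ take the sets $C_1\oplus\R^2$, $C_2\oplus\R^2$, $p_1^\perp$, $p_2^\perp$, and the strip
$$
\{x:|\langle x,p_1+p_2+e/4\rangle|\le1/2\}.
$$
The strip is at distance $6/\sqrt{33}>1$ from $x_0=p_1+p_2$, so it is the remotest set, and $x_1=\frac3{11}(p_1+p_2)-\frac2{11}e$. The distance from $\frac2{11}e$ to $C_2$ is at most $1/11$. Hence the next two projections are onto the hyperplanes, and $x_3=-\frac2{11}e$. From then on the iterates stay in $H$ and inside the strip, and the estimate in (a) applies.
\end{proof}

So one cannot say when the iterates come close to their limit. One can, however, bound how much they move. The next inequality is of the type proved by Sakai~\cite{S} for quasi-periodic projections onto subspaces. The asymmetry factor $\Lambda$ enters it only through its logarithm.

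\begin{theorem}\label{theorem3}
Let $\{x_n\}$ be remote projections with $t_n\ge t>0$. Suppose that $a\in C$, $\theta\in(0,1]$, $\Lambda\ge\theta$, and
$$
f\bigl(a-\theta(x-a)\bigr)\le\Lambda f(x),\qquad x\in B(a,|x_0-a|).
$$
Put $J=\lceil\log_2(\Lambda/\theta)\rceil$ and $M=4/\theta+16(J+1)/t$. Then
$$
|x_n-x_m|^2\le M\bigl(|x_n-a|^2-|x_m-a|^2\bigr),\qquad n<m .
$$
Consequently, $\sum_i|x_{n_{i+1}}-x_{n_i}|^2\le M|x_0-a|^2$ for all $n_1<n_2<\dots$
\end{theorem}

\begin{proof}
Renumber the sequence so that $n=1$; then $S_n=0$. Let $S=S_m$, which we may assume positive, and let $\delta=|x_n-a|^2-|x_m-a|^2$. For $\sigma\in[0,S)$ define $k(\sigma)$ by $S_{k(\sigma)}\le\sigma<S_{k(\sigma)+1}$. Let $\gamma_j$ be the integral of $f(x_{k(\sigma)})$ over $[2^{-j-1}S,2^{-j}S)$. By (\ref{step}),
$$
\sum_{j\ge0}\gamma_j=\sum_{k=n}^{m-1}s_kf(x_k)\le\frac1t\sum_{k=n}^{m-1}s_k^2\le\frac\delta t .
$$
Choose $k_j=k(\sigma)$, with $\sigma$ in the $j$th interval, so that $f(x_{k_j})\le2^{j+1}\gamma_j/S$. Then $m>k_0\ge k_1\ge\dots$ and $S_{k_j}\le2^{-j}S$. Inequality (\ref{forward}) gives
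$$
|x_m-x_{k_0}|^2\le4\gamma_0,\qquad|x_{k_{j-1}}-x_{k_j}|^2\le8\gamma_j\quad(j\ge1).
$$
Hence $|x_{k_J}-x_{k_0}|^2\le8J\delta/t$. Now apply (\ref{backward}) with $c=a$ to the indices $n\le k_J\le k_0$:
$$
|x_n-x_{k_0}|^2\le\frac{2\delta}\theta+\frac{4\Lambda}{2^J\theta}\gamma_0+\frac{8J\delta}t\le\Bigl(\frac2\theta+\frac{4+8J}t\Bigr)\delta .
$$
It remains to use $|x_n-x_m|^2\le2|x_n-x_{k_0}|^2+2|x_{k_0}-x_m|^2$.
\end{proof}

By (\ref{quasi}), Theorem~\ref{theorem3} applies with $J=0$ to every uniformly quasi-symmetric family. For any starting element, the projections then make at most $(4/\theta+16/t)|x_0-a|^2/\varepsilon^2$ successive moves of size $\varepsilon$.

For nonmonotone weakness parameters, the exact condition for norm convergence is (\ref{T}) when the modulus is linear. For a general modulus we leave this case open.

\end{document}
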